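\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\covol}{covol}
\newcommand{\hgt}{\mathrm{ht}_\Gamma}
\newcommand{\SL}{\mathbf{SL}_2}
\newcommand{\Mat}{\operatorname{Mat}_{2\times2}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Siegel's theta function and fourth moments of holomorphic eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short classical proof of the Khayutin--Steiner bound for fourth moments of holomorphic Hecke eigenforms attached to Eichler orders of arbitrary level. Their holomorphic theta kernel is replaced by Siegel's Gaussian theta function, which turns out to lose nothing in the weight aspect. One unfolding gives the spectral side, one Gamma integral gives the geometric side, and the resulting lattice point count is elementary. The argument also covers oldforms, and it derives the $L^4$-bound on non-compact surfaces from the pointwise bound alone.
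\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sup-norm problem asks how large an $L^2$-normalized Hecke eigenform on an arithmetic hyperbolic surface can be. For holomorphic forms of weight $m$ on a compact surface, the Bergman kernel gives the bound $m^{1/2}$. Das--Sengupta \cite{DS} lowered the exponent slightly with the amplification method of Iwaniec--Sarnak \cite{IS}. On the modular surface, Xia \cite{Xia} reached the exponent $\frac14$ by means of the Fourier expansion. Khayutin--Steiner \cite{KS} then obtained $\frac14$ on compact surfaces, as a consequence of a sharp fourth moment bound. The purpose of this paper is to give a simpler proof of that bound.

Let $\R$ be an Eichler order of level $q$ in an indefinite quaternion algebra $B$ over $\mathbb{Q}$ of reduced discriminant $D_B$, and put $N=qD_B$. Let $\Gamma<\SL(\mathbb{R})$ be the group of elements of $\R$ of norm one. If $B$ is a division algebra, put $\hgt(z)=1$. If $B$ is split, we take $\R\subset\Mat(\Z)$ as usual and put $\hgt(z)=\max_{\sigma\in\SL(\Z)}\Im(\sigma z)$. We write $z=x+iy$, and $\|f\|_p$ denotes the $L^p$-norm of $y^{m/2}f$ for the invariant probability measure. A \emph{Hecke basis} of $S_m(\Gamma)$ is an orthonormal basis of joint eigenfunctions of the Hecke operators $T_n$ with $(n,N)=1$.

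\begin{thm}\label{thm:main}
Let $m>2$ and let $\mathcal{B}$ be a Hecke basis of $S_m(\Gamma)$. For all $\varepsilon>0$ and $z\in\mathbb{H}$,
\begin{align}
\sum_{f\in\mathcal{B}}y^{2m}|f(z)|^4&\ll_\varepsilon\covol(\Gamma)^{12}\,m^{1+\varepsilon}\left(1+m^{-\frac12}\hgt(z)^2\right),\label{eq:main1}\\
\sum_{f\in\mathcal{B}}\|f\|_4^4&\ll_\varepsilon\covol(\Gamma)^{12}\,m^{1+\varepsilon}.\label{eq:main2}
\end{align}
The implied constants depend only on $\varepsilon$.
\end{thm}

An orthonormal set of newforms extends to a Hecke basis, so this contains both assertions of \cite[Theorem 1.1]{KS}. Keeping a single term in \eqref{eq:main1} gives the sup-norm bound.

\begin{cor}
If $\Gamma$ is co-compact and $f$ belongs to a Hecke basis of $S_m(\Gamma)$ with $m>2$, then $\|f\|_\infty\ll_\varepsilon\covol(\Gamma)^3m^{\frac14+\varepsilon}$.
\end{cor}

The proof in \cite{KS} builds a holomorphic theta kernel from a test function which is not of Schwartz class. This requires extending the archimedean Weil representation, computing the local Weil representations on Eichler orders, and analysing the adelic theta lift. It also draws on the Jacquet--Langlands correspondence, on optimal embeddings of quadratic fields and on a bound for the diameter of $\Gamma\backslash\mathbb{H}$. In the split case, \eqref{eq:main2} further rests on a version with level of a theorem of Blomer--Khan--Young \cite{BKY}. The sequel of Khayutin--Nelson--Steiner \cite{KNS} builds on \cite{KS} for the weight aspect. For square-free $q$, it obtains a far better dependence on the covolume than we do, through much finer counting; see also \cite{Ste23} for Maa{\ss} forms. Blomer--Harcos--Maga--Mili\'cevi\'c \cite{BHMM} treat a related fourth moment by Vorono\"i summation, a route also sketched in \cite[\S2]{KS}.

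None of the tools just listed is needed here. Apart from classical facts, which are stated where they are used, our only input is the Hoffstein--Lockhart bound \cite{HL}, on which \cite{KS} relies as well.

Several ideas are borrowed. Bounding a fourth moment by the $L^2$-norm of a theta function is due to Steiner \cite{Ste20} and Khayutin--Steiner \cite{KS}. The use of the divisor bound on traces in Section \ref{sec:count} comes from \cite[\S9]{KS}, and lower bounds for the shortest lattice vector play a similar role in \cite{KNS}. Gaussian theta kernels on quaternion algebras appear in \cite{Shimizu,Nelson,KNS}. Unfolding such kernels against Poincar\'e series is classical, cf.\ \cite{Oda,Zagier}, and holomorphic projection is mentioned in \cite[\S2]{KS} as an option that is not pursued. Parseval's identity for $f^2$ in the cusp is also used in \cite{BKY}. The main point of the present paper is that the Gaussian kernel itself, before any projection, already has an $L^2$-norm of the right size, uniformly in the weight.

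Section \ref{sec:method} outlines the argument and Section \ref{sec:theta} introduces the theta function. Its norm is bounded from below in Section \ref{sec:spectral} and from above in Section \ref{sec:geometric}. Section \ref{sec:count} contains the lattice point count, and Section \ref{sec:proof} completes the proof.

\section{General Method}\label{sec:method}

A point $z$ determines complex coordinates $X,Y$ on $B\otimes\mathbb{R}$ in which the reduced norm is $|X|^2-|Y|^2$. Siegel's theta function with the harmonic polynomial $X^m$ has weight $m$ on $\Gamma_0(N)$. For fixed $z$ it is square-integrable, even when $B$ is split, because $X^m$ vanishes at the origin.

Integrating it against the $n$-th Poincar\'e series turns the Gaussian into $\overline{X}^{-m}$, which is the summand of the Bergman kernel of $T_n$. Hence the Hecke components of the holomorphic projection encode the numbers $y^m|f(z)|^2$, and Bessel's inequality bounds the fourth moment by the norm of the theta function.

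To bound that norm, we return to the Gaussian and integrate over a Siegel domain for $\SL(\Z)$. Unitarity of the transformation law takes care of all cusps of $\Gamma_0(N)$ at once. What remains is to count pairs of quaternions of equal norm with, roughly, $|X|\le\sqrt m$ and $|Y|\le1$. In a division algebra, the only geometric fact required is that a non-zero integer has absolute value at least one. Uniformity in $z$ is therefore automatic.

\section{The Theta Kernel}\label{sec:theta}

Since $-1\in\Gamma$, we may assume that $m\ge4$ is even. We write $e(t)=e^{2\pi it}$ and $V=\covol(\Gamma)$, and we denote the left-hand side of \eqref{eq:main1} by $\Phi(z)$. Implied constants depend at most on $\varepsilon$, whose value may change from line to line.

\subsection{Eichler Orders}
We use the following standard facts \cite{Voight}. The lattice $(\R,\Nr)$ is even, of signature $(2,2)$, determinant $N^2$ and level $N$. In particular, its dual $\widehat\R$ for the form $\Tr(\alpha\overline\beta)$ satisfies $N\widehat\R\subset\R$. Moreover, $V=\frac\pi3\varphi(D_B)\,q\prod_{p\mid q}(1+p^{-1})$, so that $N^{1-\varepsilon}\ll V\ll N^{1+\varepsilon}$.

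Fix $z=x+iy$. For $\alpha=\sm a&b\\c&d\esm\in B\otimes\mathbb{R}=\Mat(\mathbb{R})$, define
\begin{equation}\label{eq:XY}
\begin{aligned}
2X_\alpha&=a+d+\tfrac iy\left(b+(a-d)x-c(x^2+y^2)\right),\\
2Y_\alpha&=a-d-2cx+\tfrac iy\left(b+(a-d)x-c(x^2-y^2)\right).
\end{aligned}
\end{equation}
The map $\alpha\mapsto(X_\alpha,Y_\alpha)$ is an $\mathbb{R}$-linear isomorphism onto $\mathbb{C}^2$, and
\begin{equation}\label{eq:identities}
\Nr\alpha=|X_\alpha|^2-|Y_\alpha|^2,\qquad 2iy\overline{X_\alpha}=az+b-\overline z(cz+d),\qquad \Im Y_\alpha-\Im X_\alpha=cy.
\end{equation}

\subsection{Siegel's Theta Function}
For $\tau=u+iv\in\mathbb{H}$ and $\mu\in\widehat\R/\R$, put
\[
\theta_\mu(\tau)=v\sum_{\alpha\in\mu+\R}X_\alpha^m\,e(u\Nr\alpha)\,e^{-2\pi v(|X_\alpha|^2+|Y_\alpha|^2)},\qquad\theta=\theta_0.
\]
The polynomial $X^m$ is harmonic and homogeneous of degree $m$ on the positive definite plane. The classical transformation law, a consequence of Poisson summation, therefore reads as follows \cite[Theorem 4.1]{Borcherds}, \cite[\S1]{Shintani}. There is a unitary representation $\rho$ of $\SL(\Z)$ on $\mathbb{C}[\widehat\R/\R]$ such that
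\[
\big(\theta_\mu(\gamma\tau)\big)_\mu=(c\tau+d)^m\rho(\gamma)\big(\theta_\mu(\tau)\big)_\mu,\qquad\gamma=\sm a&b\\c&d\esm\in\SL(\Z).
\]
The group $\Gamma_0(N)$ acts on the basis vector $\mu=0$ through the Kronecker symbol of the determinant of the lattice, which is trivial here as the determinant is a square. Thus $\theta$ transforms with weight $m$ under $\Gamma_0(N)$, and
\[
E(\tau)=v^m\sum_\mu|\theta_\mu(\tau)|^2
\]
is $\SL(\Z)$-invariant. As $\alpha=0$ contributes nothing, $E$ decays exponentially when $v\to\infty$. Hence $v^{m/2}\theta$ is bounded on $\mathbb{H}$. We write $\|\theta\|_2$ for its norm with respect to the probability measure on $\Gamma_0(N)\backslash\mathbb{H}$.

\section{The Spectral Expansion}\label{sec:spectral}

\subsection{Hecke Operators and the Bergman Kernel}
Let $\R(n)$ be the set of elements of $\R$ of norm $n$. For $(n,N)=1$, the operators
\[
T_nf(z)=n^{\frac{m-1}2}\sum_{\alpha=\sm a&b\\c&d\esm\in\Gamma\backslash\R(n)}(cz+d)^{-m}f(\alpha z)
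\]
on $S_m(\Gamma)$ are self-adjoint and satisfy $T_nT_{n'}=\sum_{k\mid(n,n')}T_{nn'/k^2}$. The same holds on $S_m(\Gamma_0(N))$; see \cite[\S4.5, \S5.3]{Miyake}. A system of eigenvalues $(\lambda(n))_{(n,N)=1}$ in either space is thus a character of one and the same abstract Hecke algebra. By Dedekind's lemma, distinct systems are linearly independent.

For $m>2$, the Bergman kernel is given by the absolutely convergent series \cite[\S6.3]{Miyake}
\[
\sum_{f\in\mathcal{B}}f(z)\overline{f(z')}=V\,\frac{m-1}{8\pi}\sum_{\sm a&b\\c&d\esm\in\Gamma}\left(\frac{az+b-\overline{z'}(cz+d)}{2i}\right)^{-m}.
\]
Apply $T_n$ in the variable $z$, set $z'=z$ and use \eqref{eq:identities}. Writing $T_nf=\lambda_f(n)f$, we obtain
\begin{equation}\label{eq:bergman}
\sum_{f\in\mathcal{B}}\lambda_f(n)\,y^m|f(z)|^2=V\,\frac{m-1}{8\pi}\,n^{\frac{m-1}2}\sum_{\alpha\in\R(n)}\overline{X_\alpha}^{\,-m}.
\end{equation}

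\subsection{The Lower Bound}
We write the Fourier expansion of $G\in S_m(\Gamma_0(N))$ as $\sum_{n\ge1}a_G(n)n^{\frac{m-1}2}e(n\tau)$. The next lemma is the usual extension of the Hoffstein--Lockhart bound to oldforms.

\begin{lem}\label{lem:HL}
If $G\in S_m(\Gamma_0(N))$ is an eigenfunction of all $T_n$ with $(n,N)=1$, then
\[
|a_G(1)|^2\ll(mN)^\varepsilon\frac{(4\pi)^m}{(m-1)!}\|G\|_2^2.
\]
\end{lem}

\begin{proof}
Put $D_G(s)=\sum_n|a_G(n)|^2n^{-s}$. By Rankin \cite{Rankin}, this series converges for $s>1$ and has residue $(4\pi)^m\|G\|_2^2/(m-1)!$ at $s=1$. By Atkin--Lehner \cite{AL}, there is a newform $F$ of level dividing $N$, with $a_F(1)=1$, such that $a_G(n)=a_G(1)a_F(n)$ for $(n,N)=1$. Discarding all other $n$, we get
\[
D_G(s)\ge|a_G(1)|^2D_F(s)\prod_{p\mid N}\Big(\sum_{k\ge0}|a_F(p^k)|^2p^{-ks}\Big)^{-1}\qquad(s>1).
\]
Rankin's estimate $a_F(n)\ll_F n^{3/10}$ bounds the Satake parameters by $p^{3/10}$, so $|a_F(p^k)|\le(k+1)p^{3k/10}$. Each sum over $k$ is therefore $O(1)$, and the product is $\gg N^{-\varepsilon}$. Finally, the theorem of Hoffstein--Lockhart \cite{HL}, for holomorphic newforms, states that $D_F$ has residue $\gg(mN)^{-\varepsilon}$ at $s=1$.
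\end{proof}

\begin{prop}\label{prop:spectral}
We have $\displaystyle\Phi(z)\ll V^2(mN)^\varepsilon\frac{(4\pi)^m}{(m-1)!}\|\theta\|_2^2$.
\end{prop}

\begin{proof}
Let $G$ be the orthogonal projection of $\theta$ onto $S_m(\Gamma_0(N))$, and let $(n,N)=1$. The $n$-th Poincar\'e series is a cusp form, so it has the same inner product with $G$ as with $\theta$. Both inner products may be unfolded, because $v^{m/2}\theta$ is bounded and $m>2$. On $\R(n)$ we have $n+|X_\alpha|^2+|Y_\alpha|^2=2|X_\alpha|^2$, and so
\begin{align*}
a_G(n)n^{\frac{m-1}2}\frac{(m-2)!}{(4\pi n)^{m-1}}&=\int_0^\infty\!\!\int_0^1\theta(u+iv)e(-nu)e^{-2\pi nv}v^{m-2}\dif u\dif v\\
&=\sum_{\alpha\in\R(n)}X_\alpha^m\int_0^\infty v^{m-1}e^{-4\pi v|X_\alpha|^2}\dif v=\frac{(m-1)!}{(4\pi)^m}\sum_{\alpha\in\R(n)}\overline{X_\alpha}^{\,-m}.
\end{align*}
The interchange of sum and integral is justified by the absolute convergence of \eqref{eq:bergman}. Comparing with that formula, we find
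\[
\frac V2\,a_G(n)=\sum_{f\in\mathcal{B}}\lambda_f(n)\,y^m|f(z)|^2.
\]
Now let $G=\sum_\lambda G_\lambda$ be the orthogonal decomposition according to systems of eigenvalues, with $G_\lambda=0$ if $\lambda$ does not occur. Then $a_G(n)=\sum_\lambda a_{G_\lambda}(1)\lambda(n)$. Linear independence of the systems gives
\[
\frac V2\,a_{G_\lambda}(1)=\sum_{f\in\mathcal{B},\ \lambda_f=\lambda}y^m|f(z)|^2
\]
for every $\lambda$. The summands are non-negative, so $\Phi(z)\le V^2\sum_\lambda|a_{G_\lambda}(1)|^2$. We conclude by Lemma \ref{lem:HL} and Bessel's inequality $\sum_\lambda\|G_\lambda\|_2^2\le\|\theta\|_2^2$.
\end{proof}

\section{The Geometric Expansion}\label{sec:geometric}

To a pair $(\alpha,\beta)$ we attach the quantities
\[
P=|X_\alpha|^2+|X_\beta|^2,\qquad Q=|Y_\alpha|^2+|Y_\beta|^2,\qquad W=P+mQ.
\]

\begin{prop}\label{prop:geometric}
We have
\[
\frac{(4\pi)^m}{(m-1)!}\|\theta\|_2^2\le4mN^2\sum_{\substack{\alpha,\beta\in\R\setminus\{0\}\\\Nr\alpha=\Nr\beta}}\frac{e^{-W/(mN^2)}}{W}.
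\]
\end{prop}

\begin{proof}
Since $v^m|\theta|^2\le E$, the number $\|\theta\|_2^2$ is at most the mean of $E$ over $\SL(\Z)\backslash\mathbb{H}$. This surface has area $\pi/3>1$ and is covered by the region $0\le u\le1$, $v\ge\sqrt3/2$. Norms within a coset $\mu+\R$ differ by integers, so integrating $|\theta_\mu|^2$ over $u$ retains only pairs of equal norm. Using $|X_\alpha X_\beta|\le P/2$, we get
\[
\|\theta\|_2^2\le\sum_{\substack{\alpha,\beta\in\widehat\R\setminus\{0\}\\\Nr\alpha=\Nr\beta}}\int_{\sqrt3/2}^\infty\Big(\frac{Pv}2\Big)^me^{-2\pi v(P+Q)}\dif v\le\frac{N^2}{(4\pi)^m}\sum_{\substack{\alpha,\beta\in\R\setminus\{0\}\\\Nr\alpha=\Nr\beta}}\int_{2/N^2}^\infty(Pw)^me^{-(P+Q)w}\dif w.
\]
In the second step we enlarged $\widehat\R$ to $N^{-1}\R$, rescaled $\alpha,\beta$ by $N$ and substituted $v=N^2w/(2\pi)$.

Put $P'=(1-\frac1{2m})P$, so that $P+Q=\frac W{2m}+P'+\frac Q2$. The last integral is then at most
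\[
e^{-W/(mN^2)}\int_0^\infty(Pw)^me^{-(P'+Q/2)w}\dif w=e^{-W/(mN^2)}\frac{m!\,P^m}{(P'+Q/2)^{m+1}}.
\]
By the binomial theorem and the inequality $(1-\frac1{2m})^m\ge\frac12$,
\[
(P'+Q/2)^{m+1}\ge(P')^m\big(P'+(m+1)Q/2\big)\ge\tfrac14P^mW.\qedhere
\]
\end{proof}

\section{Counting Pairs of Quaternions of Equal Norm}\label{sec:count}

If $B$ is a division algebra, put $h=1$. If $B$ is split, assume that $y\ge\sqrt3/2$ and put $h=y$. For $T>0$, let $C(T)$ be the number of pairs of elements of equal norm in the set
\[
\Omega(T)=\left\{\alpha\in\R\setminus\{0\}:|X_\alpha|\le T,\ |Y_\alpha|\le T/\sqrt m\right\},
\]
and write $H=1+T/\sqrt m$.

\begin{prop}\label{prop:count}
We have $C(T)\ll T^2(1+T)^\varepsilon H^5\big(1+h^2/\sqrt m\big)$, and $C(T)=0$ if $T<1/(5h)$.
\end{prop}

We begin with elements of trace zero.

\begin{lem}\label{lem:traceless}
Let $T\ge\frac14$. Let $\Xi$ be the set of $\xi\in\R$ with $\Tr\xi=0$, $|X_\xi|\le2T$ and $|Y_\xi|\le2H$, where in the split case we also require the lower left entry to be non-zero. Then $\Xi$ has $O(TH^2)$ elements, of which $O(H^3)$ have any prescribed norm.
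\end{lem}

\begin{proof}
Write $X_\xi=is$ with $s$ real. If $\Nr\xi=k$, then $k\le s^2\le k+4H^2$, which confines $s$ to two intervals of length at most $2H$.

If $B$ is a division algebra, the difference of two distinct elements of $\R$ has non-zero integral norm. By \eqref{eq:identities}, the points $(s,Y_\xi)\in\mathbb{R}^3$ are therefore at mutual distance at least $1$. Both claims follow by comparing volumes.

If $B$ is split, write $\xi=\sm a&b\\c&-a\esm$. By \eqref{eq:XY} and \eqref{eq:identities},
\[
cy=\Im Y_\xi-s,\qquad a-cx=\Re Y_\xi,\qquad b+2ax-c(x^2-y^2)=2y\,\Im Y_\xi.
\]
As $c\ne0$ and $H\ll T$, there are $O(T/y)$ choices for $c$, then $O(H)$ for $a$, and then $O(Hy)$ for $b$. If the norm $k$ is prescribed, there are $O(H)$ choices for $c$ and then $O(H)$ for $a$, after which $k=-a^2-bc$ determines $b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Suppose first that $T<\frac14$. In the division case $\Omega(T)$ is empty, since $|\Nr\alpha|\ge1$ for $\alpha\in\R\setminus\{0\}$. In the split case, \eqref{eq:XY} and \eqref{eq:identities} force $c=0$ and $a+d=a-d=0$. Hence $\alpha=\sm0&b\\0&0\esm$ with $0<|b|\le2yT/\sqrt m$. This gives $C(T)\le16y^2T^2/m$, and $C(T)=0$ if $T<1/y$. Both claims follow in this range. As $1/(5h)<\frac14$, it only remains to prove the upper bound for $T\ge\frac14$.

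In the split case, we separate the upper triangular matrices from the rest. By the inequality $(r+r')^2\le2r^2+2r'^2$, applied for each norm, it suffices to count pairs within each of the two classes.

\emph{Case I: $B$ is a division algebra, or neither matrix is upper triangular.} An element $\alpha\in\Omega(T)$ is determined by the integer $t=\Tr\alpha\in[-2T,2T]$ and by $\xi=2\alpha-t\in\Xi$. Since $4\Nr\alpha=t^2+\Nr\xi$, two elements have equal norm exactly when
\[
(t_1-t_2)(t_1+t_2)=\Nr\xi_2-\Nr\xi_1.
\]
If the two sides are non-zero, the divisor bound leaves $O((1+T)^\varepsilon)$ choices of $(t_1,t_2)$ for each of the $O(T^2H^4)$ pairs $(\xi_1,\xi_2)$. If they vanish, there are $O(T)$ choices for $(t_1,t_2)$, $O(TH^2)$ for $\xi_1$, and then $O(H^3)$ for $\xi_2$. The total is $O(T^2(1+T)^\varepsilon H^5)$.

\emph{Case II: both matrices are upper triangular.} For $\alpha=\sm a&b\\0&d\esm\in\Omega(T)$, the bound on $Y_\alpha$ allows $O(H)$ values of $a-d$, and then $O(1+yT/\sqrt m)$ values of $b$. There are $O(T)$ choices for the trace of the first matrix. The identity $(a+d)^2=4\Nr\alpha+(a-d)^2$ then leaves at most two for the trace of the second. Since $T\le H\sqrt m$, the total is
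\[
\ll TH^2\Big(1+\frac{y^2T^2}m\Big)=T^2H^2\Big(\frac1T+\frac{y^2T}m\Big)\ll T^2H^3\Big(1+\frac{y^2}{\sqrt m}\Big).\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $h$ be as in Section \ref{sec:count}. The pairs in Proposition \ref{prop:geometric} with $T^2/4<W\le T^2$ are among those counted by $C(T)$. Letting $T$ run over the integral powers of $2$, we deduce from Proposition \ref{prop:count} that the sum over all pairs is
\[
\ll\Big(1+\frac{h^2}{\sqrt m}\Big)\sum_{T\ge1/(5h)}(1+T)^\varepsilon\Big(1+\frac T{\sqrt m}\Big)^5e^{-T^2/(4mN^2)}\ll\Big(1+\frac{h^2}{\sqrt m}\Big)N^5(mNh)^\varepsilon.
\]
Put $K=N^9m(mN)^\varepsilon$. Propositions \ref{prop:spectral} and \ref{prop:geometric}, together with $V\ll N^{1+\varepsilon}$, now give
\begin{equation}\label{eq:almost}
\Phi(z)\ll Kh^\varepsilon\big(1+h^2/\sqrt m\big).
\end{equation}

\subsection{Division Algebras}
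Here $h=1$ and $N\ll V^{1+\varepsilon}$, so \eqref{eq:almost} implies \eqref{eq:main1}. Integrating over $\Gamma\backslash\mathbb{H}$ gives \eqref{eq:main2}.

\subsection{The Split Matrix Algebra}
Let $\mathcal{F}$ be the standard fundamental domain for $\SL(\Z)$. For $\sigma\in\SL(\Z)$, the function $\Phi(\sigma z)$ is the function $\Phi$ attached to the Eichler order $\sigma^{-1}\R\sigma\subset\Mat(\Z)$ and the Hecke basis $\{f|_m\sigma\}$. Furthermore, $\sum_f\|f\|_4^4$ is the average over $\sigma\in\Gamma\backslash\SL(\Z)$ of the mean of $\Phi(\sigma z)$ over $\mathcal{F}$. It therefore suffices to prove, for every Eichler order $\R\subset\Mat(\Z)$ of level $N$, that
\begin{align}
\Phi(z)&\ll K\big(1+y^2/\sqrt m\big)\qquad(y\ge\sqrt3/2),\label{eq:pointwise}\\
\int_{\mathcal{F}}\Phi(z)\frac{\dif x\dif y}{y^2}&\ll KN^2\log(mN).\label{eq:integral}
\end{align}
As $\R$ has index $N$ in $\Mat(\Z)$, we have $\sm1&N\\0&1\esm\in\Gamma$. Each $f$ is thus a holomorphic function of $\zeta=e(z/N)$ in the unit disc which vanishes at $\zeta=0$.

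For $y\le mN$, the bound \eqref{eq:pointwise} follows from \eqref{eq:almost}. For larger $y$, write
\[
\Phi(z)=y^{2m}e^{-8\pi y/N}\sum_{f\in\mathcal{B}}|f/\zeta|^4.
\]
The sum is subharmonic in the disc, and the factor in front of it decreases for $y\ge mN$. By the maximum principle, $\Phi(z)\le\max_{x'}\Phi(x'+imN)$ for $y\ge mN$. This proves \eqref{eq:pointwise}.

To prove \eqref{eq:integral}, apply Parseval's identity to each $f^2$. It gives
\[
M(y):=\frac1N\int_0^N\Phi(x+iy)\dif x=\sum_{k\ge1}M_k(y),\qquad M_k(y)=b_k\,y^{2m}e^{-2my/y_k},\qquad y_k=\frac{mN}{2\pi k},
\]
with $b_k\ge0$. The left-hand side of \eqref{eq:integral} is at most $N\int_{\sqrt3/2}^\infty M(y)y^{-2}\dif y$. By \eqref{eq:pointwise}, the range $y\le\sqrt m$ contributes $O(K)$ to this last integral.

In the range $y\ge\sqrt m$, we use that $M_k$ is decreasing beyond its maximum at $y_k$. The terms with $y_k<\sqrt m$ therefore add up to at most $M(\sqrt m)\ll K\sqrt m$, and they too contribute $O(K)$. For a term with $y_k\ge\sqrt m$, we have $M_k(y_k)\le M(y_k)\ll Ky_k^2/\sqrt m$. Stirling's formula then yields
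\[
\int_0^\infty M_k(y)\frac{\dif y}{y^2}=\frac{M_k(y_k)}{y_k}\cdot\frac{e^{2m}(2m-2)!}{(2m)^{2m-1}}\ll\frac{M_k(y_k)}{y_k\sqrt m}\ll\frac{Ky_k}m\ll\frac{KN}k.
\]
Summing over $k\le N\sqrt m$ gives $O(KN\log(mN))$, which proves \eqref{eq:integral}. Since $KN^2\log(mN)\ll V^{12}m^{1+\varepsilon}$ after adjusting $\varepsilon$, the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
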